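\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}

\renewcommand{\paragraph}[1]{\medskip\noindent{\bf$\bullet$ #1. }}
\newcommand{\step}[1]{\medskip\noindent{\bf\textit{Step} #1.}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Relaxation rates of a cold Fermi gas]{Around the Fermi surface: relaxation rates of the quantum Boltzmann equation at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

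\begin{document}
\maketitle

\begin{abstract}
According to Fermi liquid theory, a gas of fermions at low temperature $T$ returns to equilibrium at a rate of order $T^2$. Since the 1990s, physicists have predicted that this law fails in dimension two, where the odd deformations of the Fermi surface should live much longer. We prove both statements for the linearized Boltzmann--Fermi--Dirac operator: its spectral gap is of order $T^2$ in dimension three and of order $T^4$ in dimension two.

In dimension two we also determine the relaxation rate of every angular harmonic, up to constants independent of the harmonic and of $T$. We then compute the limit of the gap divided by $T^4$, and we derive the equation that governs the Fermi circle on times of order $T^{-4}$. The proof treats $T\to0$ as a grazing collision limit, by means of a discrete difference norm modelled on the one introduced by Le Bihan for the quantum Lenard--Balescu equation.
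\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General presentation}
Let $d\in\{2,3\}$. A spatially homogeneous gas of fermions is described by an occupation number $F(t,v)\in[0,1]$, $v\in\R^d$, which solves the equation of Nordheim \cite{Nor} and Uehling--Uhlenbeck \cite{UU}
\begin{multline}\label{eq:BFD}
\partial_tF_1=\int B\,\big[F_3F_4(1-F_1)(1-F_2)-F_1F_2(1-F_3)(1-F_4)\big]\\
\times\delta_{v_1+v_2-v_3-v_4}\,\delta_{|v_1|^2+|v_2|^2-|v_3|^2-|v_4|^2}\ud v_2\ud v_3\ud v_4 .
\end{multline}
Here $F_j:=F(v_j)$, and $B=B(|v_3-v_1|,|v_4-v_1|)$ is the transition rate. The choice $B\equiv1$ corresponds to a contact interaction, and to hard spheres when $d=3$.

We choose the units so that the chemical potential is $1$. For a temperature $T>0$, set
\[
x:=\frac{|v|^2-1}{T},\qquad \mu:=\frac1{1+e^x},\qquad \omega:=\mu(1-\mu)=\frac{1}{4\cosh^2(x/2)} .
\]
The Fermi--Dirac distribution $\mu$ is a steady state. Writing $F=\mu+\omega h$ and keeping the linear terms, one finds $\partial_th+\LL h=0$. The operator $\LL$ is symmetric in $\HH:=L^2(\omega\ud v)$, with quadratic form
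\begin{equation}\label{eq:D}
\D(h)=\frac14\int B\,W\,|h_1+h_2-h_3-h_4|^2\ud\Gamma,\qquad W:=\sqrt{\omega_1\omega_2\omega_3\omega_4},
\end{equation}
where $\ud\Gamma$ is the measure in \eqref{eq:BFD} multiplied by $\ud v_1$. This form vanishes on the space $\mathcal N$ spanned by $1$, the components of $v$, and $|v|^2$. We are interested in the behaviour as $T\to0$ of the spectral gap
\[
\gamma(T):=\inf\big\{\D(h)/\|h\|_\HH^2\ :\ h\perp\mathcal N,\ h\neq0\big\}.
\]

\paragraph{The predictions of Fermi liquid theory}
The weight $W$ confines the four velocities to a layer of width $T$ around the unit sphere. In dimension $3$ this leads to Landau's $T^2$ law, on which the classical computations of the transport coefficients are based \cite{AK,SB}. In dimension $2$, the collision frequency on the Fermi circle is of order $T^2\log(1/T)$ \cite{Cha,GQ}.

However, two particles on the Fermi circle can only keep their velocities, exchange them, or collide head-on. None of these events changes the odd part of the angular distribution. Following the work of Laikhtman \cite{Lai}, Gurzhi, Kalinenko and Kopeliovich \cite{GKK} predicted that the odd harmonics $e^{im\theta}$ relax at a rate of order $T^4$. By a formal perturbation theory, Ledwith, Guo and Levitov \cite{LGL} obtained the rate $T^2\log m$ for even $m$, and $T^4m^4\log m$ for odd $m\ll T^{-1/2}$. This separation of scales is the basis of the theory of \emph{tomographic} electron flows \cite{LGSL}. It has been observed numerically \cite{HG,KL,NGH}, and the odd rate is often quoted as $T^4m^4$, without the logarithm.

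\paragraph{Mathematical results}
The Cauchy problem for \eqref{eq:BFD} and the convergence to equilibrium have been studied by Dolbeault \cite{Dol}, Lu \cite{Lu}, and Lu and Wennberg \cite{LW}. The coercivity of $\LL$ is known for a fixed equilibrium (see for instance \cite{OW}), but without control of the constant as $T\to0$. The quantitative entropy methods of \cite{Bor,BL} need a lower bound on the Pauli factor $1-F$, which is exponentially small in our regime. The closest result is due to Anwasia and Ars\'enio \cite{AA}, who classify the collision invariants at $T=0$. These are affine when $d\geq3$, whereas every odd function is an invariant when $d=2$. To our knowledge, none of the predictions above has been proved for the spectrum of $\LL$ at $T>0$.

\paragraph{Link with the semi-classical limit}
In \cite{LeB}, Le Bihan studies a Boltzmann operator with cutoff whose jumps have size $\hbar$. Integrating out the collision partner, he compares the dissipation with a weighted norm of the differences $g(v+\hbar k)-g(v)$. He changes the admissible jumps by chaining, proves a coercivity estimate that is uniform in the step $\hbar$, and recovers as $\hbar\to0$ the differential norm used in \cite{Guo,DW}.

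We apply this scheme with $T$ in the role of $\hbar$. Two difficulties are new. The small parameter is carried by the equilibrium, so the jumps have no reason to be small. Moreover, once the long jumps have been removed, the step is not uniform along the Fermi circle.

\begin{notation}
We set $\ell:=\log(1/T)$ and $\jb{x}:=\sqrt{1+x^2}$, and $T$ is always supposed small. We write $A\lesssim A'$ if $A\leq CA'$ with $C$ independent of $T$, of $m$ and of the functions involved, and $A\simeq A'$ if the converse also holds. Additional dependences are indicated by a subscript. We often use that $\frac14e^{-|x|}\leq\omega\leq e^{-|x|}$ and $\int_\R\omega\ud x=1$. Finally, $P_m$ is the Chebyshev polynomial, $P_m(\cos\theta)=\cos m\theta$.
\end{notation}

\subsection{Statement of the results}
The transition rate will satisfy the following assumption.

\begin{assumption}\label{ass}
The function $B:[0,\infty)^2\to\R$ is continuous and symmetric, and $B_0^{-1}\leq B\leq B_0$ for some constant $B_0$.
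\end{assumption}

\subsubsection{Relaxation rates in dimension two}
For $d=2$, the operator $\LL$ is bounded at fixed $T$, since $W\leq\mu_1\mu_2\lesssim_T\omega_1\mu_2$. It commutes with the rotations. In polar coordinates, it therefore preserves the spaces $\HH_m:=\{\psi(x)e^{im\theta}\}$. We define
\[
\gamma_m(T):=\inf\big\{\D(h)/\|h\|_\HH^2\ :\ h\in\HH_m,\ h\perp\mathcal N,\ h\ne0\big\},
\]
so that $\gamma_{-m}=\gamma_m$ and $\gamma=\inf_m\gamma_m$.

\begin{theorem}\label{thm:rates}
Let $d=2$. Under Assumption \ref{ass}, there exist $T_0>0$ and $C>0$, depending only on $B_0$, such that for all $T\leq T_0$ and all $m\geq0$,
\[
C^{-1}T^2\Lambda_m\leq\gamma_m(T)\leq CT^2\Lambda_m,
\]
where
\[
\Lambda_m:=\begin{cases}
\log(1/T)&\text{if } m\in\{0,1\},\\[2pt]
\log\min(m,1/T)&\text{if $m\geq2$ is even},\\[2pt]
T^2m^4\log\Big(1+\min\big(m,\frac1{m\sqrt T}\big)\Big)&\text{if $m$ is odd and }3\leq m\leq T^{-1/2},\\[4pt]
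\log\big(1+\min(m^2T,1/T)\big)&\text{if $m$ is odd and }m>T^{-1/2}.
\end{cases}
\]
In particular, $\gamma(T)\simeq T^4$.
\end{theorem}

The lower bound is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}.

\begin{remark}
For any $\delta>0$, the theorem confirms the law $T^4m^4\log m$ of \cite{LGL} for the odd $m\leq T^{-1/2+\delta}$. It also shows that the logarithm disappears when $m$ approaches $T^{-1/2}$. At that point the odd rates are of order $T^2$, while the even ones are of order $T^2\log(1/T)$. We do not know of an earlier description of this crossover.
\end{remark}

\begin{remark}
The rates given by a screened Coulomb interaction for particles with spin are positive, continuous and bounded, but they vanish at infinity. For such a $B$, Theorem \ref{thm:rates} still holds if the infimum is restricted to the functions supported in $\{|v|\leq2\}$. Indeed, on these functions the collisions with $\max|v_j|>4$ contribute $O(e^{-1/T})\|h\|_\HH^2$ to \eqref{eq:D}, so $B$ can be modified outside $[0,8]^2$. Moreover, cutting the test functions of Section \ref{sec:upper} at $|v|=2$ costs $O(T^{10})$.
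\end{remark}

\paragraph{Ideas of the proof}
The four velocities of a collision are the vertices of a rectangle, whose sides may be long. The first point is that, for odd $m$, a parity argument removes the long sides exactly (Proposition \ref{prop:parity}). After integration over the opposite side of the rectangle, the dissipation of $\psi(x)e^{im\theta}$ looks like the discrete difference norm
\[
T^3\iint\int_0^{\pi/2}\big(\psi(x)\cos m\theta-\psi(y)\cos m\tilde\theta\big)^2\frac{\ud\theta}{(\theta+\sqrt T)(\cos\theta+\sqrt T)}\ud x\ud y .
\]
The two points $(x,\theta)$ and $(y,\tilde\theta)$ lie on the same chord. For $\sqrt T\leq\theta\leq1$, the step $\tilde\theta-\theta$ is of order $T/\theta$.

The second point is a coercivity estimate for this norm, uniform in $T$ and $m$ (Proposition \ref{prop:gram}). All the dyadic scales of $\theta$ have the same weight. The scales $\sqrt T<\theta<1/m$ push $\psi'/\psi$ towards $m^2T/2$, while the scales $1/m<\theta<1$ push it towards $0$. One of the two constraints has to be violated, and the shorter of the two ranges gives the logarithm in $\Lambda_m$.

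\subsubsection{The low temperature limit in dimension two}
For odd $m$, we define
\begin{equation}\label{eq:cm}
c_m:=\frac{\pi^4}{15}\int_0^1\Big[B(2a,0)+B\big(2a,2\sqrt{1-a^2}\big)\Big]\,\frac{1-a^2}{a}\,P_{|m|}''(a)^2\ud a .
\end{equation}
Note that $c_{\pm1}=0$. In the variables $(x,\theta)$, we identify $\HH$ with the subspace of $\HH_\infty:=L^2(\R\times\mathbb S^1,\omega\ud x\ud\theta)$ of the functions that vanish for $x\leq-1/T$. The two norms differ by a constant factor. Let $\Pi$ be the orthogonal projector of $\HH_\infty$ onto the span of $1$ and $x$.

\begin{theorem}\label{thm:limit}
Let $d=2$, and suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item \emph{Eigenvalues.} Fix an odd $m\geq3$. For $T$ small enough, $\gamma_m(T)$ is a simple eigenvalue of $\LL$ in $\HH_m$, and the rest of the spectrum in $\HH_m$ is $\gtrsim T^2$. Moreover, $\gamma_m(T)/T^4\to c_m$ as $T\to0$.
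\item \emph{Spectral gap.} The ratio $\gamma(T)/T^4$ converges to $\min\{c_m: m\geq3\text{ odd}\}$. For $B\equiv1$, this limit is $c_3=96\pi^4/5$.
\item \emph{Limit dynamics.} For $h_0\in\HH_\infty$, set $\hat h_0(m):=\frac1{2\pi}\int h_0e^{-im\theta}\omega\ud x\ud\theta$. Then for all $t>0$,
\[
e^{-t\LL/T^4}\big(h_0\mathbf 1_{x>-1/T}\big)\ \xrightarrow[T\to0]{}\ \Pi h_0+\sum_{m\text{ odd}}e^{-c_mt}\,\hat h_0(m)\,e^{im\theta}\qquad\text{in }\HH_\infty .
\]
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:limit}. By Theorem \ref{thm:rates}, $c_m\simeq m^4\log m$. The limit dynamics is therefore a diffusion of order slightly above four on the Fermi circle, namely the angular superdiffusion predicted in \cite{LGL}.

\paragraph{Ideas of the proof}
At fixed $m$, the number of scales between $\sqrt T$ and $1/m$ diverges. This forces the eigenfunction to be $1+m^2Tx/2+o(T)$, up to a constant factor. An energy-dependent correction of the odd modes already appears in the formal analysis of \cite{LGL}. By the Chebyshev equation, the discrete difference of this profile, divided by $T$, converges to a multiple of $(1-a^2)P_m''(a)$.

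\subsubsection{The spectral gap in dimension three}
There is no anomaly in dimension three.

\begin{theorem}\label{thm:3d}
Let $d=3$. Under Assumption \ref{ass}, there exist $T_0>0$ and $C>0$, depending only on $B_0$, such that $C^{-1}T^2\leq\gamma(T)\leq CT^2$ for all $T\leq T_0$.
\end{theorem}

The proof is given in Section \ref{sec:3d}.

\section{The discrete difference norm}\label{sec:norm}
Until Section \ref{sec:3d}, the dimension is $2$. As $\LL$ commutes with the reflections and with the complex conjugation, it is enough to consider $h=\psi(x)e^{im\theta}$ with $\psi$ real and $m\geq0$. We write
\[
\D_m(\psi):=\D(h),\qquad\|\psi\|_\omega^2:=\int_{-1/T}^\infty\psi^2\omega\ud x,\qquad\text{so that }\|h\|_\HH^2=\pi T\|\psi\|_\omega^2 .
\]
Replacing $B$ by $1$ changes $\D$ by a factor at most $B_0$. Hence we may take $B\equiv1$ in the proofs of all the inequalities of Sections \ref{sec:lower} and \ref{sec:upper}.

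\subsection{Parametrization of the collisions}
In a suitable orthonormal frame, a collision reads
\[
v_1=(a,b),\qquad v_2=(a',b'),\qquad v_3=(a',b),\qquad v_4=(a,b').
\]
We set $\ud V:=\ud a\ud a'\ud b\ud b'$ and $\Box g:=g(v_1)+g(v_2)-g(v_3)-g(v_4)$. The weight $W$ is even in each of the four variables. It is also invariant under $a\leftrightarrow a'$, $b\leftrightarrow b'$ and $(a,a')\leftrightarrow(b,b')$.

\begin{prop}\label{prop:parity}
Let $g:=\psi\cos m\theta$ and $\tilde g:=\psi\sin m\theta$. Then
\begin{equation}\label{eq:rect}
\D_m(\psi)=\frac\pi8\int_{\R^4}B(|a-a'|,|b-b'|)\,W\big[(\Box g)^2+(\Box\tilde g)^2\big]\ud V,
\end{equation}
and the two terms give the same contribution if $m$ is odd. For $B\equiv1$,
\begin{align}
\D_m(\psi)&=8\pi\int_{\R_+^4}W\big(g(a,b)-g(a,b')\big)^2\ud V&&\text{if $m$ is odd},\label{eq:odd}\\
\D_m(\psi)&=2\pi\int_{\R_+^4}W\big[(\Box g)^2+4\tilde g(a,b)^2\big]\ud V&&\text{if $m$ is even}.\label{eq:even}
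\end{align}
\end{prop}

\begin{proof}
With $p:=v_3-v_1$ and $q:=v_4-v_1$, we have $\ud\Gamma=\delta_{2p\cdot q}\ud v_1\ud p\ud q$. Write $p=(a'-a)e$, where $e=(\cos\phi,\sin\phi)$ and $a'-a\in\R$. Then $\ud p=\frac12|a'-a|\ud a'\ud\phi$. Integrating the Dirac mass in $q\cdot e$ gives $\ud\Gamma=\frac14\ud\phi\ud V$ in the frame $(e,e^\perp)$. A rotation multiplies $h$ by a phase, and \eqref{eq:rect} follows.

If $m$ is odd, then $\tilde g(a,b)=\pm g(b,a)$, so the two terms are equal. Moreover, $g$ is odd in its first variable and even in the second one. In
\[
\Box g=[g(a,b)-g(a,b')]-[g(a',b)-g(a',b')],
\]
the two brackets are therefore orthogonal in $L^2(W\ud V)$, and they have the same norm. This gives \eqref{eq:odd}.

If $m$ is even, then $g$ is even and $\tilde g$ is odd in each variable. The four terms of $\Box\tilde g$ are then pairwise orthogonal, which gives \eqref{eq:even}.
\end{proof}

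\subsection{Integration of the collision partner}
Let $\Omega:=\R_+^4\cap\{b<b'\}$. On $\Omega$, we denote by $x<y$ the scaled energies of $(a,b)$ and $(a,b')$, by $r<\tilde r$ their moduli, and by $\theta<\tilde\theta$ their polar angles. Since the two points lie on the same vertical chord,
\[
\cos\tilde\theta=\kappa\cos\theta,\qquad\text{where }\kappa:=r/\tilde r=:1-\e .
\]
For $|x|,|y|\leq T^{-1/4}$, we have
\begin{equation}\label{eq:eps}
\e=\frac{T(y-x)}{\tilde r(r+\tilde r)}=\frac{T(y-x)}2\big(1+O(T|x|+T|y|)\big).
\end{equation}
The discrete difference in \eqref{eq:odd} is
\[
\Delta_m\psi(x,y,\theta):=\psi(x)P_m(\cos\theta)-\psi(y)P_m(\kappa\cos\theta).
\]
We introduce the measure
\[
\ud\varpi:=\frac{\ud\theta}{(\theta+\sqrt T)(\cos\theta+\sqrt T)}\quad\text{on }(0,\pi/2),
\]
whose total mass is $\simeq\ell$. For a function $U(x,y,\theta)\geq0$, we set
\[
\mathcal A(U):=\iint_{-T^{-1/4}<x<y<T^{-1/4}}e^{-\frac{|x|+|y|}5}\Big(1+\frac1{\sqrt{y-x}}\Big)\int U\ud\varpi\ud x\ud y .
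\]
All the moments of the weight in $(x,y)$ are bounded uniformly in $T$.

\begin{prop}\label{prop:partner}
For $X\geq1$ and $T$ small enough depending on $X$,
\begin{equation}\label{eq:low}
\int_\Omega WU\ud V\gtrsim_XT^3\iint_{-X<x<y<X}\int U\ud\varpi\ud x\ud y .
\end{equation}
If $U\lesssim\jb x^4+\jb y^4$, then
\begin{equation}\label{eq:up}
\int_\Omega WU\ud V\leq\int_\Omega W^{1/2}U\ud V\lesssim T^3\mathcal A(U)+T^{10}.
\end{equation}
\end{prop}

\begin{proof}
We have
\[
\ud a\ud b\ud b'=\frac{T^2}{4b'}\ud x\ud y\ud\theta,\qquad a=r\cos\theta,\qquad b'^2=r^2\sin^2\theta+T(y-x).
\]
The two other scaled energies are $x+\tau$ and $y+\tau$, where $\tau:=(a'^2-a^2)/T$.

\step{1} Lower bound. We keep only the $a'$ with $0<\tau<1$. They form an interval of length $\gtrsim T/(a+\sqrt T)$, on which $W\gtrsim_X1$. As $b'\lesssim_X\theta+\sqrt T$, we get \eqref{eq:low}.

\step{2} Upper bound. We have $W^{1/2}\leq e^{-\sum|x_j|/4}$, and the set $\{\max|x_j|\leq R\}$ has volume $O((1+R)^2)$. Hence the region $\max|x_j|>T^{-1/4}$ contributes $O(T^{10})$.

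In the remaining region, $r\simeq1$ and $b'\gtrsim(\theta+\sqrt T)\min(1,\sqrt{y-x})$. With $c:=a^2-Tx$,
\[
\int_0^\infty e^{-|x+\tau|/4}\ud a'=\int_0^\infty e^{-|a'^2-c|/(4T)}\ud a'\lesssim\frac{T}{\sqrt{|c|+T}}\lesssim\frac{T\jb x^{1/2}}{a+\sqrt T}.
\]
The factor $\jb x^{1/2}$ is absorbed by $e^{-(|x|+|y|)/4}$, and \eqref{eq:up} follows.
\end{proof}

We also need the distribution of the energies alone. They are linked by $x_1+x_2=x_3+x_4$.

\begin{lemma}\label{lem:J}
The image of $\ud V$ on $\R_+^4$ under the map to the scaled energies is $T^3J\ud x_1\ud x_3\ud x_4$, on the set where all the $x_j$ exceed $-1/T$. The density satisfies
\[
J\gtrsim\frac1{1+T\max|x_j|},\qquad\text{and}\qquad J\gtrsim\ell\quad\text{if }\max|x_j|\leq T^{-1/2}.
\]
\end{lemma}

\begin{proof}
At fixed $a$, we have $\ud a'\ud b\ud b'=T^3(8a'bb')^{-1}\ud x_1\ud x_3\ud x_4$. Set $s_j:=|v_j|^2$ and $s:=\min s_j$. The variable $a^2$ runs over the interval $(\max(0,s_1-s_3),\min(s_1,s_4))$, whose length is $s$. Therefore
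\[
J=\frac1{16}\int_0^s\frac{\ud z}{\sqrt{z\,(z+|s_3-s_1|)\,(s-z)\,(s-z+|s_4-s_1|)}} .
\]
Bounding the second and fourth factors by $2\max s_j$ gives the first estimate. If $\max|x_j|\leq T^{-1/2}$, then $J\gtrsim\int_0^{1/2}(z+2\sqrt T)^{-1}\ud z\gtrsim\ell$.
\end{proof}

\subsection{Two elementary tools}
For $t=\cos\theta\in[0,1]$, the Chebyshev polynomials satisfy
\begin{equation}\label{eq:cheb}
(1-t^2)P_m''=tP_m'-m^2P_m,\qquad|P_m'|\leq\min\Big(m^2,\frac m{\sin\theta}\Big),\qquad|P_m''|\leq\min\Big(m^4,\frac{2m^2}{\sin^2\theta}\Big).
\end{equation}
These bounds increase with $t$, so they also hold on the whole interval $[\kappa\cos\theta,\cos\theta]$.

The next lemma recovers the short jumps from the long ones. It is the two-step chaining used in \cite{LeB}.

\begin{lemma}\label{lem:chain}
For $X\geq3$ and $\varphi\in L^2(-X,X)$,
\[
\iint_{[-X,X]^2}(\varphi(x)-\varphi(y))^2\ud x\ud y\leq12\iint_{[-X,X]^2,\ |x-y|\geq1}(\varphi(x)-\varphi(y))^2\ud x\ud y .
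\]
\end{lemma}

\begin{proof}
The points $z\in[-X,X]$ at distance at least $1$ from both $x$ and $y$ form a set of measure at least $2X/3$. We average the inequality $(\varphi(x)-\varphi(y))^2\leq2(\varphi(x)-\varphi(z))^2+2(\varphi(z)-\varphi(y))^2$ over this set, and we integrate in $(x,y)$.
\end{proof}

\section{Dissipation estimates}\label{sec:lower}

\subsection{Control of the tails}
We first reduce the problem to a bounded range of scaled energies.

\begin{prop}\label{prop:tail}
For all $X\geq1$, $m\geq0$ and $\psi$, with a constant independent of $X$,
\[
\int_{|x|>X}\psi^2\omega\ud x\lesssim\frac{\D_m(\psi)}{T^3\ell}+e^{-X/8}\|\psi\|_\omega^2 .
\]
\end{prop}

\begin{proof}
\step{1} Choice of the collisions. For $|x_1|\geq1$, set $N:=\min(|x_1|,1/T)$. Let $\mathcal R(x_1)$ be the rectangle of the $(x_2,x_3)$ such that
\[
0<-\operatorname{sgn}(x_1)\,x_2<N/2,\qquad 1/8<x_3/x_1<1/4 .
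\]
On this rectangle $1/4<x_4/x_1<7/8$. Hence all the $x_j$ exceed $-1/T$, and
\[
|x_j|\leq\tfrac78|x_1|\ \text{ for }j\geq2,\qquad|x_2|+|x_3|+|x_4|=|x_1|,\qquad W\simeq e^{-|x_1|}.
\]
The area of $\mathcal R(x_1)$ is $N|x_1|/16$. Lemma \ref{lem:J} gives $J\,|\mathcal R(x_1)|\gtrsim\ell$: we use its second bound if $|x_1|\leq T^{-1/2}$, and its first bound otherwise.

\step{2} Conclusion. Write $\psi_j:=\psi(x_j)$. We have $|\Box h|\geq(|\psi_1|-|\psi_2|-|\psi_3|-|\psi_4|)_+$, and the right-hand side depends only on the energies. By \eqref{eq:rect} and Step 1,
\[
\int_{|x_1|>X}e^{-|x_1|}\psi_1^2\ud x_1\lesssim\frac{\D_m(\psi)}{T^3\ell}+\sum_{j=2}^4\int_{|x_1|>X}\frac{e^{-|x_1|}}{|\mathcal R(x_1)|}\int_{\mathcal R(x_1)}\psi_j^2\ud x_2\ud x_3\ud x_1 .
\]
Under the uniform law on $\mathcal R(x_1)$, each of $x_2,x_3,x_4$ has a density bounded by $8$ and supported in $\{|x|\leq\frac78|x_1|\}$. The average of $\psi_j^2$ is thus $O(e^{7|x_1|/8}\|\psi\|_\omega^2)$. It remains to integrate in $x_1$.
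\end{proof}

We can therefore fix $X_0\geq3$, independent of $T$ and $m$, such that
\begin{equation}\label{eq:bulk}
\|\psi\|_\omega^2\lesssim\frac{\D_m(\psi)}{T^3\ell}+\int_{-X_0}^{X_0}\psi^2\ud x .
\end{equation}

\subsection{Coercivity of the discrete difference}
The next estimate is the core of the proof. Given $x<y$, we define the quadratic form
\[
Q(u,\tilde u):=\int_{\sqrt T}^1\big(u\cos m\theta-\tilde u\cos m\tilde\theta\big)^2\frac{\ud\theta}\theta,\qquad(u,\tilde u)\in\R^2 .
\]

\begin{prop}\label{prop:gram}
Fix $X\geq3$. There exists $\eta>0$ such that the following holds for $T$ small enough, for all odd $m\geq3$, and for all $x,y\in[-X,X]$ with $y-x\geq1$:
\begin{equation}\label{eq:gram}
Q(u,\tilde u)\gtrsim_X\Lambda_m(u^2+\tilde u^2).
\end{equation}
If in addition $m\sqrt T\leq\eta$, then
\begin{equation}\label{eq:gram2}
Q(u,\tilde u)\gtrsim_X(u-\tilde u)^2\log m+\big(u-(1-\e m^2)\tilde u\big)^2\log\frac1{m\sqrt T}.
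\end{equation}
\end{prop}

\begin{proof}
In this proof the constants may depend on $X$. We set $n:=m\sqrt T$. By \eqref{eq:eps}, $\e\simeq T$.

\step{1} The case $n\leq\eta$. Set $\alpha:=u-\tilde u$ and $\beta:=\e m^2\tilde u$. A Taylor expansion of $P_m$ and \eqref{eq:cheb} give
\[
u\cos m\theta-\tilde u\cos m\tilde\theta=\alpha\cos m\theta+\beta(G+R),
\]
where
\[
G:=\frac{\sin m\theta}{m\tan\theta},\qquad|R|\leq\e\min\Big(m^2,\frac1{\sin^2\theta}\Big).
\]
In particular $\int_{\sqrt T}^1R^2\frac{\ud\theta}\theta\lesssim n^4(1+|\log n|)$, which is as small as we wish if $\eta$ is small. We take $\eta\leq1/2$ and we look at three ranges of $\theta$.

\begin{itemize}
\item For $z:=m\theta\in[\frac12,1]$, we have $G=\frac{\sin z}{m\tan(z/m)}$. This function depends continuously on $1/m\in[0,\frac13]$. It is never proportional to $\cos z$, because the quotient is analytic on $(0,\frac\pi2)$ and unbounded near $\frac\pi2$. By compactness, the two functions are uniformly linearly independent in $L^2(\frac12,1)$. For $\eta$ small enough, we deduce
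\[
\alpha^2+\beta^2\lesssim Q .
\]
\item For $\theta\in[\sqrt T,1/m]$, we have $\cos m\theta\geq\frac12$, and $|G-\cos m\theta|\leq m^2\theta^2$ by \eqref{eq:cheb}. Hence
\[
(\alpha+\beta)^2\log(1/n)\lesssim Q+\beta^2\lesssim Q .
\]
\item For $\theta\in[1/m,1]$, we have $|G|\leq1/(m\theta)$. As $\int_1^m\cos^2z\,\frac{\ud z}z\gtrsim\log m$, we get
\[
\alpha^2\log m\lesssim Q+\beta^2\lesssim Q .
\]
\end{itemize}
The last two estimates are \eqref{eq:gram2}. They imply that
\[
Q\gtrsim\alpha^2+\beta^2\log\min(m,1/n)\gtrsim(u-\tilde u)^2+\Lambda_m\tilde u^2 .
\]
Since $\Lambda_m\lesssim1$ in this regime, \eqref{eq:gram} follows.

\step{2} The case $n\geq M$, with $M$ large. We restrict the integral to $[\sqrt T,\rho]$, where $\rho:=\min(mT,1)$, and we expand
\begin{multline*}
2(u\cos m\theta-\tilde u\cos m\tilde\theta)^2=u^2+\tilde u^2+u^2\cos2m\theta+\tilde u^2\cos2m\tilde\theta\\
-2u\tilde u\big[\cos m(\tilde\theta+\theta)+\cos m(\tilde\theta-\theta)\big].
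\end{multline*}
The derivative
\[
\frac{\ud\tilde\theta}{\ud\theta}=\frac{\kappa\sin\theta}{\sin\tilde\theta}=\Big(1-\frac{1-\kappa^2}{\sin^2\tilde\theta}\Big)^{1/2}
\]
is increasing. On $[\sqrt T,1]$ we have $\sin\tilde\theta\simeq\theta$, so that $\frac{\ud\tilde\theta}{\ud\theta}\sime q1$ and $1-\frac{\ud\tilde\theta}{\ud\theta}\simeq T/\theta^2$.

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste}: if $\phi'$ is monotone and $|\phi'|\geq\lambda$ on an interval $I\subset[\sigma,2\sigma]$, then $|\int_Ie^{i\phi}\frac{\ud\theta}\theta|\lesssim1/(\lambda\sigma)$. On such an interval, the first three oscillating terms give $O(1/(m\sigma))$, and the last one gives $O(\sigma/(mT))$. Both bounds sum to $O(1)$ over the dyadic $\sigma$ between $\sqrt T$ and $\rho$. Therefore
\[
2Q\geq(u^2+\tilde u^2)\big(\log\min(n,T^{-1/2})-C\big).
\]
This is \eqref{eq:gram} if $M$ is large enough and $T$ is small enough.

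\step{3} The case $\eta\leq n\leq M$. Here $\Lambda_m\simeq1$. We restrict the integral to $\theta=z\sqrt T$, with $z\in[1,2]$. Set $\xi:=y-x\in[1,2X]$. From $\sin^2\tilde\theta=\sin^2\theta+T\xi\tilde r^{-2}\cos^2\theta$, we get $m\tilde\theta=n\sqrt{z^2+\xi}+o(1)$, uniformly as $T\to0$. By compactness in $(n,\xi)$, it is enough to check that $\cos nz$ and $\cos(n\sqrt{z^2+\xi})$ are linearly independent on $[1,2]$.

A linear relation would extend to $\R$ by analyticity. As $z\to\infty$, the difference of the two phases tends to $0$, so the two functions would be equal. This is impossible at a large zero of $\cos nz$, where the difference of the phases is small but not zero.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:rates}}
We have $\Lambda_m\lesssim\ell$ in all cases. By \eqref{eq:bulk}, it is then sufficient to show that
\begin{equation}\label{eq:goal}
T^3\Lambda_m\int_{-X_0}^{X_0}\psi^2\ud x\lesssim\D_m(\psi).
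\end{equation}
For $m\in\{0,1\}$, we may first subtract from $h$ an element of $\mathcal N\cap\HH_m$. Indeed, this does not change $\D(h)$, and it does not decrease the norm when $h\perp\mathcal N$.

\step{1} The case of an odd $m\geq3$. On $[\sqrt T,1]$ we have $\ud\varpi\gtrsim\ud\theta/\theta$. By \eqref{eq:odd} and \eqref{eq:low}, for all $X\geq3$,
\begin{equation}\label{eq:DQ}
\D_m(\psi)\gtrsim_XT^3\iint_{[-X,X]^2,\ y-x\geq1}Q(\psi(x),\psi(y))\ud x\ud y .
\end{equation}
Each point of $[-X,X]$ is at distance at least $1$ from a subset of measure at least $1$. Hence \eqref{eq:gram} gives \eqref{eq:goal}.

\step{2} The case of an even $m\geq2$. We keep only the term $\tilde g$ in \eqref{eq:even}, and we apply \eqref{eq:low} with $X=X_0+1$. With $\sigma:=\max(1/m,\sqrt T)\leq1/2$,
\[
\D_m(\psi)\gtrsim T^3\int_{-X_0}^{X_0}\psi^2\ud x\int_\sigma^1\sin^2m\theta\,\frac{\ud\theta}\theta .
\]
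The last integral is $\gtrsim\log(1/\sigma)\geq\frac12\Lambda_m$.

\step{3} The case $m=1$. Set $\chi:=\psi/|v|$. Then $\Delta_1\psi=r\cos\theta\,(\chi(x)-\chi(y))$, and $\int\cos^2\theta\ud\varpi\gtrsim\ell$. By \eqref{eq:odd} and \eqref{eq:low}, the variance of $\chi$ on $[-X_0,X_0]$ is $O(\D_1(\psi)/(T^3\ell))$. Thus \eqref{eq:goal} holds after subtracting a multiple of $|v|e^{i\theta}\in\mathcal N$.

\step{4} The case $m=0$. Let $I:=[-X_0,X_0]$, and
\[
E(x_1,x_3,x_4):=\psi(x_1)+\psi(x_3+x_4-x_1)-\psi(x_3)-\psi(x_4).
\]
By \eqref{eq:even} and Lemma \ref{lem:J}, $\|E\|_{L^2(I^3)}^2\lesssim\D_0(\psi)/(T^3\ell)$. Choose a smooth function $\zeta$ supported in the interior of $I$, with $\int\zeta=1$, and set
\[
\Psi(x_1):=\iint\psi(x_3+x_4-x_1)\zeta(x_3)\zeta(x_4)\ud x_3\ud x_4 .
\]
Using $\int\zeta'=0$ for the second identity, we have
\[
\psi+\Psi-2\int\psi\zeta=\iint E\,\zeta(x_3)\zeta(x_4)\ud x_3\ud x_4,\qquad\Psi''=\iint E\,\zeta'(x_3)\zeta'(x_4)\ud x_3\ud x_4 .
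\]
So $\psi$ is at distance $O(\|E\|_{L^2(I^3)})$ in $L^2(I)$ from an affine function of $x$, and such a function belongs to $\mathcal N$. This proves \eqref{eq:goal}. \qed

\section{Construction of slow modes}\label{sec:upper}
We now prove the upper bound in Theorem \ref{thm:rates}. All the test functions below are polynomials in $x$ of degree at most $2$, with bounded coefficients and $\|\psi\|_\omega\simeq1$. In each case we have to show that $\D_m(\psi)\lesssim T^3\Lambda_m$.

\step{1} A general bound. We have $|\Box h|^2\leq4\sum\psi(x_j)^2$. By symmetry and \eqref{eq:up}, every such polynomial satisfies $\D_m(\psi)\lesssim T^3\ell$. These polynomials span a space of dimension $3$, while $\mathcal N\cap\HH_m$ has dimension at most $2$. Hence $\gamma_m\lesssim T^2\ell$ for all $m$. This settles the cases $m\in\{0,1\}$, $m$ even with $m\geq T^{-1/4}$, and $m$ odd with $m\geq1/T$.

\step{2} The case of an odd $m$ with $T^{-1/4}\leq m\leq1/T$. We take $\psi=1$ and set again $n:=m\sqrt T$. By \eqref{eq:eps} and \eqref{eq:cheb}, in the domain of integration of $\mathcal A$,
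\begin{equation}\label{eq:delta1}
|\Delta_m1|\lesssim\jb{y-x}\min\Big(1,\ Tm^2\cos\theta,\ \frac{Tm\cos\theta}\theta\Big).
\end{equation}
We integrate the square of this minimum against $\ud\varpi$. The range $\theta\geq\pi/4$ gives $O(T^2m^2)$. The range $\theta\leq\pi/4$ gives $O(T^2m^4(1+\log\frac1n))$ if $n\leq1$, and $O(1+\log n)$ if $n\geq1$. All these quantities are $O(\Lambda_m)$. We conclude by \eqref{eq:odd} and \eqref{eq:up}.

\step{3} The case of an odd $m$ with $3\leq m\leq T^{-1/4}$. We take
\[
\psi^*(x):=1+\tfrac12m^2Tx .
\]
For $|x|,|y|\leq T^{-1/4}$ and $t=\cos\theta$, a Taylor expansion together with \eqref{eq:eps} and \eqref{eq:cheb} gives
\begin{equation}\label{eq:expand}
\begin{split}
\Delta_m\psi^*&=\tfrac12T(y-x)\big(tP_m'(t)-m^2P_m(t)\big)+O\big(T^2m^4(|x|+|y|)^2\big)\\
&=\tfrac12T(y-x)(1-t^2)P_m''(t)+O\big(T^2m^4(|x|+|y|)^2\big).
\end{split}
\end{equation}
As $m$ is odd, $|P_m(t)|\leq mt$. Thus $|(1-t^2)P_m''|\leq m^2\min(2,\,m^2\sin^2\theta,\,2m\cos\theta)$, and
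\begin{equation}\label{eq:Im}
I_m:=\int_0^1\frac{1-t^2}t\,P_m''(t)^2\ud t=\int_0^{\pi/2}\frac{\big((1-t^2)P_m''(t)\big)^2}{\sin\theta\cos\theta}\ud\theta\lesssim m^4\log m .
\end{equation}
By \eqref{eq:odd} and \eqref{eq:up},
\[
\D_m(\psi^*)\lesssim T^5I_m+T^7m^8\ell+T^{10}\lesssim T^5m^4\log m\simeq T^3\Lambda_m .
\]

\step{4} The case of an even $m$ with $2\leq m\leq T^{-1/4}$. We take $\psi=1$ and we use \eqref{eq:even}. The term $\Box g$ is a sum of two discrete differences. By \eqref{eq:delta1}, which does not use the parity of $m$, it contributes $O(T^5m^4\ell)=O(T^3)$. For the term $\tilde g$, we have
\[
\sin^2m\tilde\theta\leq\sin^2m\theta+2|\Delta_m1|,\qquad|\sin m\theta|\leq\min(1,m\sin\theta\cos\theta),
\]
where the second bound holds because $m$ is even. By \eqref{eq:up}, this term contributes $O(T^3\log m+T^4m^2\ell)=O(T^3\Lambda_m)$. This ends the proof of Theorem \ref{thm:rates}. \qed

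\section{The low temperature limit}\label{sec:limit}
This section contains the proof of Theorem \ref{thm:limit}. The rate $B$ is now any function satisfying Assumption \ref{ass}. In the two propositions below, $m\geq3$ is a fixed odd integer, and the constants may depend on it. For $X\geq3$ and $\delta\in(0,\frac12)$, we set
\[
\mathcal G:=\big\{\max|x_j|\leq X,\ \min(|a|,|a'|,|b|,|b'|)\geq\delta\big\}\subset\R^4 .
\]
We denote by $\D_m^{\mathcal G}$ the integral \eqref{eq:rect} restricted to $\mathcal G$.

\subsection{Convergence of the quadratic form}

\begin{prop}\label{prop:conv}
As $T\to0$, the ratio $\D_m^{\mathcal G}(\psi^*)/(\pi T^5)$ converges to a limit $c_m(X,\delta)$, and this limit tends to $c_m$ as $X\to\infty$ and $\delta\to0$. Moreover, $\D_m(\psi^*)/(\pi T^5)\to c_m$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:parity} and the symmetries of $\mathcal G$, we have $\D_m^{\mathcal G}(\psi^*)=\frac\pi4\int_{\mathcal G}BW(\Box g)^2\ud V$.

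\step{1} The limit on $\mathcal G$. We use as coordinates the signs of $a,a',b,b'$ and the variables $(|a|,x_1,x_3,x_4)$. On $\mathcal G$, we have $|a'|=|a|+O(T)$, and both $|b|$ and $|b'|$ are equal to $\sqrt{1-a^2}+O(T)$. Therefore
\[
\ud V=\frac{T^3(1+O(T))}{8|a|(1-a^2)}\ud|a|\ud x_1\ud x_3\ud x_4 .
\]
Set $\xi:=x_4-x_1=x_2-x_3$. We apply \eqref{eq:expand} to the two sides of the rectangle with abscissas $a$ and $a'$. Since $g$ is odd in its first variable, the two leading terms cancel if $aa'>0$, and they add up if $aa'<0$:
\[
|\Box g|=T|\xi|\,(1-a^2)\,|P_m''(a)|\,\mathbf 1_{aa'<0}+O(T^2).
\]
Among the eight choices of signs with $aa'<0$, four have $bb'>0$, and then $B\to B(2|a|,0)$. For the four others, $B\to B(2|a|,2\sqrt{1-a^2})$. It follows that $c_m(X,\delta)$ exists, and that it tends to
\[
\frac18\int_{\R^3}W\xi^2\ud x_1\ud x_3\ud x_4\ \int_0^1\Big[B(2a,0)+B\big(2a,2\sqrt{1-a^2}\big)\Big]\frac{1-a^2}a\,P_m''(a)^2\ud a .
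\]
Finally, $\int_\R\sqrt{\omega(x)\omega(x+\xi)}\ud x=\xi/(2\sinh(\xi/2))$, so that
\[
\int_{\R^3}W\xi^2\ud x_1\ud x_3\ud x_4=\int_\R\frac{\xi^4\ud\xi}{4\sinh^2(\xi/2)}=\frac{8\pi^4}{15}.
\]
We recognize \eqref{eq:cm}.

\step{2} The complement of $\mathcal G$. Splitting $\Box g$ into two discrete differences and using the symmetries, we get
\[
\D_m(\psi^*)-\D_m^{\mathcal G}(\psi^*)\lesssim\int_{\Omega\setminus\mathcal G}W(\Delta_m\psi^*)^2\ud V .
\]
Where $\max|x_j|>X$, we have $W\leq e^{-X/4}W^{1/2}$. By \eqref{eq:up} and \eqref{eq:expand}, this region contributes $O(e^{-X/4}T^5)$. In the rest of $\Omega\setminus\mathcal G$, we have $\sin\theta\cos\theta\leq3\delta$ for $T$ small. The integrand in $\theta$ of \eqref{eq:Im} is bounded, so this region contributes $O(\delta T^5+T^7\ell)$. We let $T\to0$, and then $X\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Convergence of the eigenfunctions}

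\begin{prop}\label{prop:profile}
Suppose that $\|\psi_T\|_\omega=1$ and $\D_m(\psi_T)\lesssim T^5$. Then there exist numbers $k_T$ with $k_T^2\to1$ such that $\|\psi_T-k_T\|_\omega\to0$ and, for every $X\geq3$,
\[
\|\psi_T-k_T\psi^*\|_{L^2(-X,X)}=o(T).
\]
\end{prop}

\begin{proof}
As $m$ is fixed, $\log(1/(m\sqrt T))\simeq\ell$. By \eqref{eq:DQ} and \eqref{eq:gram2},
\[
\iint_{[-X,X]^2,\ y-x\geq1}\big(\psi_T(x)-(1-\e m^2)\psi_T(y)\big)^2\ud x\ud y\lesssim_X\frac{T^2}\ell .
\]
By \eqref{eq:eps}, $(1-\e m^2)\psi^*(y)=\psi^*(x)+O_X(T^2)$. Hence $\varphi_T:=\psi_T/\psi^*$ satisfies
\[
\iint_{[-X,X]^2,\ y-x\geq1}(\varphi_T(x)-\varphi_T(y))^2\ud x\ud y\lesssim_X\frac{T^2}\ell+T^4 .
\]
Let $k_T$ be the mean of $\varphi_T$ on $[-3,3]$, which is bounded. Lemma \ref{lem:chain} gives $\|\varphi_T-k_T\|_{L^2(-X,X)}=o(T)$, and the last claim follows. By Proposition \ref{prop:tail},
\[
\limsup_{T\to0}\int_{|x|>X}\psi_T^2\omega\ud x\lesssim e^{-X/8}.
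\]
Letting $X\to\infty$, we obtain $\|\psi_T-k_T\|_\omega\to0$, and then $k_T^2\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
\step{1} Eigenvalues. Fix an odd $m\geq3$. Suppose that $\psi$ has mean zero on $[-X_0,X_0]$. By \eqref{eq:DQ}, the first term of \eqref{eq:gram2}, Lemma \ref{lem:chain} and \eqref{eq:bulk}, we have $\D_m(\psi)\gtrsim T^3\|\psi\|_\omega^2$. So there exists $c>0$ such that the spectral projector of $\LL$ in $\HH_m$ on $[0,cT^2)$ has rank at most one. Since $\gamma_m=O(T^4)$, the rank is exactly one and $\gamma_m$ is a simple eigenvalue.

As $\|\psi^*\|_\omega\to1$, Proposition \ref{prop:conv} gives $\limsup\gamma_m/T^4\leq c_m$. Conversely, let $\psi_T$ be a real normalized eigenfunction. On $\mathcal G$, the density of $\ud V$ in the coordinates used above is $O_{X,\delta}(T^3)$. By Proposition \ref{prop:profile},
\[
\D_m^{\mathcal G}(\psi_T-k_T\psi^*)\lesssim_{X,\delta}T^3\|\psi_T-k_T\psi^*\|^2_{L^2(-X,X)}=o(T^5).
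\]
The triangle inequality then yields
\[
\frac{\gamma_m}{T^4}=\frac{\D_m(\psi_T)}{\pi T^5}\geq\frac{\D_m^{\mathcal G}(\psi_T)}{\pi T^5}\ \longrightarrow\ c_m(X,\delta).
\]
Letting $X\to\infty$ and $\delta\to0$, we conclude that $\gamma_m/T^4\to c_m$.

\step{2} Spectral gap. By Theorem \ref{thm:rates}, $\gamma_m\gtrsim\min(T^2,T^4m^4)$ for the odd $m\geq3$, and $\gamma_m\gtrsim T^2$ for the other $m\geq0$. Only a bounded set of odd $m\geq3$ can thus realize the infimum, and Step 1 gives the limit of $\gamma/T^4$.

For $B\equiv1$, we have $c_m=\frac{2\pi^4}{15}I_m$. As $P_3''=24t$, we find $I_3=144$. Two integrations by parts with the Chebyshev equation give $\int_{-1}^1(1-t^2)^{3/2}P_m''^2\ud t=\frac\pi2m^2(m^2-1)$. Hence $I_m\geq\frac\pi4m^2(m^2-1)>144$ for $m\geq5$, and the minimum is $c_3=96\pi^4/5$.

\step{3} Limit dynamics. The semigroup is a contraction that preserves each $\HH_m$. It is therefore enough to treat initial data of the form $\psi_0(x)e^{im\theta}$, with $m$ fixed.

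If $m$ is even or $|m|=1$, Theorem \ref{thm:rates} shows that $e^{-t\LL/T^4}$ differs from the projector onto $\mathcal N\cap\HH_m$ by $O(e^{-ct/T^2})$. This projector is zero for even $m\neq0$. It converges strongly to $\Pi$ for $m=0$. For $m=\pm1$, it converges to the projector onto $e^{\pm i\theta}$, because $|v|\to1$ in $\HH_\infty$.

If $m$ is odd and $|m|\geq3$, Step 1 shows that $e^{-t\LL/T^4}$ differs by $O(e^{-ct/T^2})$ from $e^{-t\gamma_m/T^4}$ times the projector onto $\psi_Te^{im\theta}$. By Proposition \ref{prop:profile}, this projector converges to the projector onto $e^{im\theta}$. This ends the proof. \qed

\section{The three-dimensional gas}\label{sec:3d}
We now prove Theorem \ref{thm:3d}. We may again take $B\equiv1$. We write $v_j=r_j\sigma_j$ with $\sigma_j\in\mathbb S^2$, and $r_{\min}:=\min r_j$. The angular averages of Steps 1 and 2 are classical \cite{AK,SB}. What we need is their uniformity with respect to the degree of the spherical harmonic.

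\step{1} The collision measure. If $\sigma$ and $\sigma'$ are independent and uniform on $\mathbb S^2$, the vector $p=r\sigma+r'\sigma'$ has density
\[
\frac{\mathbf 1_{|r-r'|<|p|<r+r'}}{8\pi rr'|p|}.
\]
We apply this formula to both sides of $v_1+v_2=v_3+v_4$. As $r_1^2+r_2^2=r_3^2+r_4^2$, the admissible values of $|p|$ form an interval of length $2r_{\min}$. We find, for an absolute constant $c>0$,
\[
\ud\Gamma=c\,T^3r_{\min}\ud x_1\ud x_3\ud x_4\ud\nu .
\]
Here $\nu$ is a rotation invariant probability measure on $(\mathbb S^2)^4$, which depends on the energies. Under $\nu$, the variable $|v_1+v_2|=|v_3+v_4|$ is uniform on an interval. The same argument applies to $|v_1-v_3|=|v_2-v_4|$ and to $|v_1-v_4|=|v_2-v_3|$. The three intervals converge to $[0,2]$ when all the $r_j$ tend to $1$.

In particular $\int W\ud\Gamma\lesssim T^3$. Testing with a spherical harmonic of degree $2$, we get $\gamma\lesssim T^2$.

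\step{2} Decomposition in spherical harmonics. By rotation invariance, it is enough to prove the lower bound for $h=\psi(x)Y(\sigma)$. Here $\psi$ is real, and $Y$ is a real spherical harmonic of degree $k$ with mean square $1$. Let $\mathsf P_k$ be the Legendre polynomial, and $(\epsilon_j):=(1,1,-1,-1)$. Then
\[
\int(h_1+h_2-h_3-h_4)^2\ud\nu=\sum_{i,j}M_{ij}\psi_i\psi_j,\qquad M_{ij}:=\epsilon_i\epsilon_j\int\mathsf P_k(\sigma_i\cdot\sigma_j)\ud\nu .
\]
By Step 1, the law of $\sigma_i\cdot\sigma_j$ converges in total variation as $T\to0$, uniformly for bounded $x_1,\dots,x_4$. Moreover $|\mathsf P_k|\leq1$ and $\int_0^1\mathsf P_k(1-2z^2)\ud z=1/(2k+1)$. Hence $M$ converges, uniformly in $k$, to the symmetric matrix $M^0$ with diagonal $1$ and
\[
M^0_{12}=M^0_{34}=\frac{(-1)^k}{2k+1},\qquad M^0_{13}=M^0_{14}=M^0_{23}=M^0_{24}=-\frac1{2k+1}.
\]

\step{3} Control of the tails. The norm is now $\|h\|_\HH^2\simeq T\int\psi^2\omega\,r\ud x$, with $r=\sqrt{1+Tx}$. We repeat the proof of Proposition \ref{prop:tail} with the same rectangles $\mathcal R(x_1)$. On them $r_2,r_3,r_4\geq8^{-1/2}$, so that $r_{\min}|\mathcal R(x_1)|\gtrsim r_1$. By Minkowski's inequality in $L^2(\nu)$, we have $\sum M_{ij}\psi_i\psi_j\geq(|\psi_1|-|\psi_2|-|\psi_3|-|\psi_4|)_+^2$. Since $r_1\lesssim\jb{x_1}^{1/2}$, we obtain
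\[
\int_{|x|>X}\psi^2\omega\,r\ud x\lesssim\frac{\D(h)}{T^3}+e^{-X/9}\int\psi^2\omega\,r\ud x .
\]
We fix $X$ large enough to absorb the last term. It remains to show that $T^3\int_{-X}^X\psi^2\ud x\lesssim\D(h)$, after subtracting from $h$ an element of $\mathcal N$ of the same degree. For this we keep only the collisions with $x_1,x_3,x_4\in[-X,X]$, on which $Wr_{\min}\gtrsim1$.

\step{4} Conclusion.
\begin{itemize}
\item If $k\geq2$, the absolute values of the off-diagonal entries in each row of $M^0$ sum to at most $3/5$. So $M\geq\frac15\mathrm{Id}$ for $T$ small, uniformly in $k$, and the estimate follows.
\item If $k=1$, the eigenvalues of $M^0$ are $0,\frac43,\frac43,\frac43$. By conservation of momentum, the vector $(r_1,\dots,r_4)$ lies in the kernel of $M$. Therefore $\sum M_{ij}\psi_i\psi_j\gtrsim(\psi_1/r_1-\psi_3/r_3)^2$. This controls the variance of $\psi/r$ on $[-X,X]$, and we subtract a multiple of $rY\in\mathcal N$.
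\item If $k=0$, then $\sum M_{ij}\psi_i\psi_j=(\psi_1+\psi_2-\psi_3-\psi_4)^2$. We conclude as in the case $m=0$ of Section \ref{sec:lower}.
\end{itemize}
This proves that $\gamma\gtrsim T^2$. \qed

\end{document}
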